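\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr} \DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mor}{Mor} \DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}   \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}   \DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin} \DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\DI}{DI}
\newcommand{\F}{\mathcal{F}} \newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}} \newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathbf{X}} \newcommand{\Y}{\mathbf{Y}}
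\newcommand{\bG}{\mathbf{G}} \newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}} \newcommand{\bM}{\mathbf{M}}
\newcommand{\m}{\mathbf{m}} \newcommand{\w}{\mathbf{w}}
\newcommand{\Z}{\mathbb{Z}} \newcommand{\Q}{\mathbb{Q}}
\newcommand{\ad}{\mathrm{ad}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The ordinary weights of a $p$-compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a connected $p$-compact group and $\F(q)$ the fusion system of its
homotopy fixed points under the unstable Adams operation $\psi^q$. For $p=2$ and
$\X=\Spin(7)$ or $\DI(4)$, Semeraro showed that the numbers of ordinary weights
of $\F(q)$ of each defect are polynomials in the $2$-part of $q^2-1$. He
conjectured an analogue for all $\X$ and $p$. We prove it for every $\X$ and
every prime, good or bad, in an explicit range of $q$. For simply connected $\X$
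we find the exact range: the formulae hold unless $q\equiv 1$ modulo $p$ (modulo
$4$ if $p=2$) and $\X$ has a factor $\SU(n)$ with $v_p(n)>v_p(q-1)$, and in that
case they fail. The proof uses the recent solution of Alperin's weight
conjecture and needs no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$.
Kessar, Linckelmann, Lynd and Semeraro \cite{KLLS} attach an integer
$\m(\F,\alpha,d)$ to a saturated fusion system $\F$, a compatible family $\alpha$
of cohomology classes, and an integer $d\ge0$. If $(\F,\alpha)$ comes from a
block, Robinson's Ordinary Weight Conjecture \cite{Rob} predicts that this is the
number of characters of defect $d$ in the block. For groups of Lie type such
character counts tend to depend polynomially on the field. One may ask whether
the local numbers do so too, even when there is no block.

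Semeraro \cite[Theorem 2.2]{Sem} proved, with the help of a computer, that they
do for the $2$-fusion system of $\Spin_7(q)$ and for the Benson--Solomon system
$\Sol(q)$. He conjectured the same for the fusion systems attached to any
connected $p$-compact group. Kessar, Malle and Semeraro \cite{KMS} later proposed
a formula for $\m(\F,0,d)$ at odd very good primes. They verified it for Weyl
groups of order prime to $p$, for one further infinite family, and for some
exceptional types.

Here we settle Semeraro's conjecture for simply connected groups, at all primes
(Theorem \ref{t:sharp}). It holds apart from an explicit set of counterexamples
in type $A$. In particular it holds for all spin groups and for the exceptional
groups at their bad primes. We deduce this from a result on arbitrary connected
groups (Theorem \ref{t:main}).

\section{Main results}\label{s:main}

Let $\F$ be a saturated fusion system on a finite $p$-group and $\alpha$ an
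$\F$-compatible family. For an $\F$-centric subgroup $P$ put $O_P=\Out_\F(P)$,
and for $\chi\in\Irr(P)$ put $d(\chi)=v_p(|P|/\chi(1))$. Consider pairs
$(\sigma,\chi)$, where $\sigma=(1=D_0<\dots<D_{|\sigma|})$ is a normal chain of
$p$-subgroups of $O_P$ and $d(\chi)=d$. Write $I(\sigma,\chi)$ for the stabilizer
in $O_P$. As in \cite[Section 2]{KLLS},
\[
\w_P(\F,\alpha,d)=\sum_{(\sigma,\chi)/O_P}(-1)^{|\sigma|}z(k_\alpha I(\sigma,\chi)),
\qquad
\m(\F,\alpha,d)=\sum_{P\in\F^c/\F}\w_P(\F,\alpha,d),
\]
where $z$ counts projective simple modules. Put
$\m(\F,\alpha)=\sum_d\m(\F,\alpha,d)$.

Let $\X$ be a connected $p$-compact group with maximal torus $T$ and Weyl group
$W$, and let $q$ be a prime power prime to $p$. By \cite{AGMV,AG}, $\X$ is the
product of the $p$-completion of a compact connected Lie group and some simple
exotic groups. Hence $B\X(q)=(B\X)^{h\psi^q}$ is the classifying space of a
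saturated fusion system $\F(q)$ on a finite $p$-group. This is Friedlander's
theorem for the Lie factor (see \cite[Section 3]{BMO}) and is proved in
\cite{BM,LO} for the others. The space $B\X(q)$ depends only on the closed
subgroup of $\Z_p^\times$ generated by $q$ \cite[Theorem 2.4]{BMO}. The following
notation is used throughout.
\begin{itemize}
\item[(1)] $l_0=1$ if $p$ is odd, and $l_0=2$ if $p=2$.
\item[(2)] $\zeta\in\Z_p$ is the root of unity with
$q\equiv\zeta\pmod{p^{l_0}}$, and $l=v_p(q-\zeta)$, $x=p^l$.
\item[(3)] $\X_\zeta=\X$ if $p=2$. If $p$ is odd, $\X_\zeta$ is the group of
homotopy fixed points of $\langle\psi^\zeta\rangle$ on $\X$. It is a connected
$p$-compact group, and $B\X(q)\simeq B\X_\zeta(q/\zeta)$
\cite[Theorems B and E]{BM}.
\item[(4)] $h(\X)$ is the least $h\ge0$ such that $p^h$ annihilates
$H^1(W',H^2(BT;\Z_p))$ for all $W'\le W$.
\end{itemize}
For $p=2$ our $l$ exceeds that of \cite[Theorem 2.2]{Sem} by two.

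\begin{Conj}[Semeraro {\cite[Conjecture 6.1]{Sem}}]\label{c:sem}
The numbers $\m(\F(q),\alpha,d)$ are rational polynomials in $x$.
\end{Conj}

We read this as in \cite[Theorem 2.2]{Sem}, with defects written in the form
$al+b$, and we keep $\zeta$ fixed. The family $\alpha$ has to be given for all
$q$ at once. Call a subgroup in the fusion system of $\X$ \cite{BLO07}
\emph{quasicentric} if its centralizer in $\X$ is $p$-toral. A \emph{compatible
family for $\X$} consists of classes $\alpha_P\in H^2(O_P,k^\times)$, for $P$
quasicentric, invariant under isomorphisms in the fusion system. For $P\le R$ we
require $\alpha_P$ and $\alpha_R$ to agree on every finite group of fusion
automorphisms of $R$ preserving $P$. An example is $\alpha=0$. By Lemma
\ref{l:unip}, a compatible family for $\X_\zeta$ restricts to one for each
$\F(q)$ belonging to $\zeta$.

\begin{Thm}\label{t:main}
Let $\X$ be a connected $p$-compact group, $\zeta\in\Z_p$ a root of unity and
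$\alpha$ a compatible family for $\X_\zeta$. There are unique polynomials
$f_{a,b}\in\Q[x]$, for $0\le a\le\operatorname{rk}\X$ and $b\ge0$, almost all
zero, such that
\begin{equation}\label{e:main}
\m(\F(q),\alpha,d)=\sum_{al+b=d}f_{a,b}(x)\qquad\text{for all }d\ge0
\end{equation}
whenever $q\equiv\zeta\pmod{p^{l_0}}$ and $l\ge h(\X_\zeta)$. Moreover
$\deg f_{a,b}\le a$.
\end{Thm}

\begin{Thm}\label{t:sharp}
Suppose in addition that $\X$ is simply connected, and let
$q\equiv\zeta\pmod{p^{l_0}}$. Then \eqref{e:main} holds unless
\begin{equation}\label{e:bad}
\zeta=1\quad\text{and}\quad \X\text{ has a direct factor }\SU(n)\text{ with }v_p(n)>l.
\end{equation}
If \eqref{e:bad} holds then \eqref{e:main} fails for $\alpha=0$; in fact
$\m(\F(q),0)<\sum_{a,b}f_{a,b}(x)$.
\end{Thm}

So for simply connected $\X$, Conjecture \ref{c:sem} is true if and only if $\X$
has no factor $\SU(n)$ with $p^{l_0+1}\mid n$.

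Semeraro points out that his polynomials stay correct at the least value of $l$,
although the list of centric radical subgroups of $\F(q)$ changes there. Our
proof explains this. We express $\m(\F(q),\alpha,d)$ through the centric radical
subgroups of $\X$ itself, which do not depend on $q$; see \eqref{e:formula}.

We use Alperin's Weight Conjecture, proved in the preprint \cite{OAI}: \emph{for
every block $B$ of a finite group, the number of simple $B$-modules is the number
of conjugacy classes of $B$-weights}. It enters only in Lemma \ref{l:awc} and in
the last assertion of Theorem \ref{t:sharp}. We do not identify the $f_{a,b}$
with numbers of characters, and we do not claim that the bound $h(\X_\zeta)$ is
optimal for every connected $\X$.

\subsection*{Structure of the paper}
Section \ref{s:cr} describes the action of Adams operations on the centric
radical subgroups of $\X$. Section \ref{s:chars} counts characters of their
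fixed point subgroups. Section \ref{s:fix} compares the local structure of $\X$
with that of $\F(q)$. The theorems are proved in Section \ref{s:proofs}.

\section{Centric radical subgroups and their Adams automorphisms}\label{s:cr}

Write $P^\circ$ for the maximal divisible subgroup of a discrete $p$-toral group
$P$. For $g\ge1$ let
\[
\pi_g=\langle\gamma_1,\dots,\gamma_{2g}\mid[\gamma_1,\gamma_2]\cdots[\gamma_{2g-1},\gamma_{2g}]\rangle .
\]
The \emph{component} of a homomorphism $\rho:\pi_g\to P$ is the set of
homomorphisms $c\rho$ with $c\in Z^1(\pi_g,P^\circ)^\circ$, where $\pi_g$ acts
through $\rho$. An automorphism $\theta$ of $P$ is \emph{tame of degree $u$} if
it is the $u$-th power map on $P^\circ$ and $\theta\circ\rho$ lies in the
component of $\rho$, for all $g$ and $\rho$. Tame automorphisms act trivially on
$P/P^\circ$ and form a normal subgroup of $\Aut(P)$.

Given $l\ge l_0$, use Dirichlet's theorem to choose a prime $r$ with
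$v_p(r-1)=l$ and $r\equiv1$ modulo the $p'$-part of $60|W|$. Put $u=r$ if $p=2$
and $u=r^4$ otherwise. Then $v_p(u-1)=l$ and $60\mid r-1$.

\begin{Prop}\label{p:tame}
Suppose $l\ge h(\X)$. For each centric radical subgroup $f:BP\to B\X$ there is a
tame automorphism $\theta$ of $P$ of degree $u$ with
$\psi^u\circ f\simeq f\circ B\theta$.
\end{Prop}

The action of high powers of an Adams operation on subgroups was studied by
Gonz\'alez \cite{Gon}. Here we need control down to the least $l$.

\subsection{Finite subgroups}
Algebraic groups are taken over $\overline{\mathbb F}_r$, and $F$ is the split
Frobenius map over $\mathbb F_u$. Let $\bG$ be the identity component of a
reductive group, and $P$ a $p$-subgroup of that group. Say that $P$ is
\emph{stubborn} if $O_p(N_\bG(P))\le P$ and all $p$-subgroups of
$N_\bG(P)/(P\cap\bG)$ are finite. Put $N=PN_\bG(P)$. Then
\begin{equation}\label{e:R}
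\text{every $p$-subgroup $D$ of $\bG P$ normalized by $N$ lies in $P$.}
\end{equation}
Indeed $N_{DP}(P)$ is a normal $p$-subgroup of $N$, so equals $P$, and
normalizers grow in discrete $p$-toral groups. If $P$ is finite then $N$ is
finite, as $C_\bG(P)$ is reductive, and by \eqref{e:R} $N$ normalizes no
non-trivial torus.

\begin{Lem}\label{l:inherit}
Let $P$ be stubborn and let $\bM\le\bG$ be a semisimple subgroup normalized by
$N$, on which $P$ induces a finite group. For a simple factor $\bM_i$ of $\bM$,
the image $R_i$ of $N_P(\bM_i)$ in $\Aut((\bM_i)_\ad)$ is stubborn.
\end{Lem}

\begin{proof}
Let $D_i$ be the unique Sylow $p$-subgroup of the preimage in $\bM_i$ of
$O_p(N_{(\bM_i)_\ad}(R_i))$. Then $N$ normalizes $\prod D_i$, so $D_i\le P$. If
$R_i$ centralized a non-trivial torus of $\bM_i$, then multiplying conjugates
over $P/N_P(\bM_i)$ would give a non-trivial torus of $\bM$ centralized by $P$.
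Its $p$-torsion is divisible, so would lie in $P$, and it acts on $\bM$ with
infinite image. Hence $R_i$ has finite normalizer.
\end{proof}

Let $\bH$ be semisimple and simply connected, with an $F$-fixed pinning. Write
$\Aut(\bH)=\bH_\ad\rtimes\Delta$, where $\Delta$ preserves the pinning.

\begin{Lem}\label{l:rational}
Let $R\le\Aut(\bH)$ be a finite $p$-group such that the stabilizer in $R$ of each
simple factor $\bH_i$ induces a stubborn group $R_i\le\Aut(\bH_i)$. Then some
$\bH$-conjugate of $R$ is the image of a subgroup $R_0\le\bH^F\rtimes\Delta$ for
which $R_0\cap Z(\bH)$ has exponent dividing $p$.
\end{Lem}

\begin{proof}
We use induction on $\dim\bH$. Choose a factor $\bH_i$ in each $R$-orbit, and
elements of $R$ carrying it to the other factors in the orbit. After conjugating
within those other factors, the resulting isomorphisms preserve pinnings, and $R$
lies in a product of wreath products $R_i\wr S_{n_i}$. So we may assume that
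$\bH$ is simple. If $Z(\bH)$ has no element of order $p^2$, it suffices to
conjugate $R$ into the image of $\bH^F\rtimes\Delta$ and take a Sylow subgroup of
its preimage.

Put $R'=R\cap\bH_\ad$. The reductive group $C_\bH(R')^\circ$ is normalized by
$N$, so is semisimple. The cyclic group $R/R'$ has finitely many fixed points on
it, so it is trivial \cite[10.12]{St}. By \eqref{e:R}, $R'$ is stubborn. Since
$R'$ normalizes a maximal torus, a Sylow $p$-subgroup of the Weyl group fixes no
non-zero cocharacter. This leaves the types
\begin{equation}\label{e:types}
A_{p^e-1};\qquad B_n,C_n,D_n,E_7\ (p=2);\qquad G_2,F_4\ (p\le3);\qquad
E_6\ (p=3);\qquad E_8\ (p\le5).
\end{equation}

\emph{Classical types.} We use Oliver's classification
\cite[Theorems 6 and 8]{Ol}, which applies to finite $p$-subgroups in
characteristic $r$ by lifting representations. It gives the following.
\begin{itemize}
\item A finite stubborn subgroup of $\mathrm{PGL}_{p^e}$ is the image of an
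irreducible extraspecial group $p^{1+2e}$.
\item A radical $2$-subgroup of $\Sp(V)$ or $\mathrm O(V)$ with finite normalizer
is a direct product of irreducible groups $\Gamma\wr E_1\wr\dots\wr E_s$ on
orthogonal summands, with $s\ge0$ and each $E_i$ regular elementary abelian. For
$\Sp(V)$, $\Gamma=2_-^{1+2e}$. For $\mathrm O(V)$, either $\Gamma=2_+^{1+2e}$
with $e\ge2$, or $\Gamma=\mathrm O_1$ and $|E_1|\ge4$ if $s>0$.
\end{itemize}

In type $A$ the extraspecial group can be taken in $\SL_{p^e}(u)$. For $p=2$ we
use $Q_8$ if $e=1$ and the signed permutation group $2_+^{1+2e}$ if $e\ge2$. This
is $R_0$ if $R=R'$. Otherwise $p=2$, $e\ge2$, and the centralizer of $R'$ in
$\Aut(\bH)$ is $R'\times\langle\tau\rangle$, where $\tau$ is inverse
transposition. By \eqref{e:R} this group is $R$. Now $\tau$ is induced by
$J\delta$, with $\delta\in\Delta$ and $J$ antidiagonal with alternating signs,
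and $(J\delta)^2=-1$. Take $R_0=2_+^{1+2e}\langle J\delta\rangle$.

In type $C$ the listed groups are defined over $\mathbb F_u$. In types $B$ and
$D$ the preimage $\tilde R$ of $R$ in $\mathrm O(V)$ lies in a radical
$2$-subgroup with finite normalizer, namely $O_2(N_{\mathrm O(V)}(\tilde R))$. By
the list, in some orthonormal basis this group consists of signed permutation
matrices whose permutations are even. These have trivial spinor norm for the form
$\sum x_i^2$, which is split over $\mathbb F_u$. This settles type $B$. In type
$D$ it gives $\tilde R\le\Omega(V)\langle s\rangle$, where $\Omega(V)$ is the
image of $\bH^F$ and $s$ is the reflection in a basis vector. After conjugating
by a rational similitude, $s$ is the pinned graph automorphism. We are done if
$4\mid\dim V$. Otherwise one irreducible factor is $\mathrm O_1$, since all the
others have degree divisible by $4$. Then $\tilde R=\{\pm1\}\times R''$, and we
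take for $R_0$ the preimage of $R''$ in $\bH^F\rtimes\langle s\rangle$.

\emph{Exceptional types.} By \eqref{e:types}, $N\le\bH_\ad$, and
$O_p(N)=R\neq1$. Suppose that $N$ lies in no proper closed subgroup of positive
dimension. By \cite{Bor,LS90} it then lies in one of the local subgroups
\[
2^3.\SL_3(2)<G_2,\quad 3^3.\SL_3(3)<F_4,\quad 3^{3+3}.\SL_3(3)<E_6,\quad
2^{5+10}.\SL_5(2),\ 5^3.\SL_3(5)<E_8 .
\]
Each is unique up to conjugacy and occurs in the image of $\bH^F$, because
$r\equiv1\pmod{15}$ \cite[Theorems 1 and 2]{CLSS}.

Otherwise let $\bM\ge N$ be a maximal closed subgroup of positive dimension, of
maximal rank if possible. It is not parabolic, since $R$ centralizes no
non-trivial torus, and so $\bM^\circ$ is semisimple by \eqref{e:R}. By Lemma
\ref{l:inherit} the inductive hypothesis applies to the action of $R$ on
$\bM^\circ$, and the simple factors of $\bM^\circ$ appear in \eqref{e:types}. Let
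$M_1\le\bM$ be the stabilizer of a pinning of $\bM^\circ$, and $\tilde M_1$ its
preimage in $\bH$. We claim that, after conjugation, $F$ fixes the pinning and
every element of $\tilde M_1$ mapping into $\bM^\circ R$. The lemma follows:
by induction, after conjugating in $\bM^\circ$, each element of $R$ is the image
of the product of such an element and a rational point of the simply connected
cover of $\bM^\circ$.

By Lang's theorem we may modify $F$ by inner automorphisms in proving the claim.
The possible $\bM$ are listed in
\cite[Theorem 1, Corollary 2, Tables 10.1 and 10.3]{LS04}. Those of maximal rank
have the following identity components.
\[
\begin{array}{c|l}
G_2& A_1^2,\ A_2\\
F_4& B_4,\ D_4,\ A_1C_3,\ A_2^2\\
E_6& A_1A_5,\ A_2^3\\
E_7& A_1D_6,\ A_7,\ A_2A_5,\ A_1^3D_4,\ A_1^7\\
E_8& D_8,\ A_1E_7,\ A_8,\ A_2E_6,\ D_4^2,\ A_4^2,\ A_2^4,\ A_1^8
\end{array}
\]
Let $Z$ be the centre of the preimage of $\bM^\circ$ in $\bH$. Its exponent
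divides $30$, except for $A_7$, where $Z\cong C_4$. Take $\bM^\circ$ to contain
the split torus, and pin it by Chevalley generators. The Tits lifts $\dot w$ of
Weyl group elements permute these up to sign. So each element of $\tilde M_1$ is
$t\dot w$ with $t^2\in Z$, and $F$ multiplies it by $t^{u-1}$. This is $1$ except
possibly for $A_7$. In that case $\tilde M_1=Z\langle n\rangle$ with $n$
inverting $Z$ and $F(n)\in Z^2n$. So $F$ centralizes $\tilde M_1$ after
modification by an element of $Z$.

If $\bM$ does not have maximal rank then $Z(\bM^\circ)=1$ by maximality, so
$M_1\cong\bM/\bM^\circ$. For $p=5$ there is no such case. For $p=3$, $\bM^\circ$
is $A_2$, $G_2$, $F_4$ or $A_2G_2$ in $E_6$, or $G_2F_4$ in $E_8$. Here
$R\le\bM^\circ$, there are at most two classes of each type, and the graph
automorphisms have order at most $2$. The claim follows as $u=r^4$.

For $p=2$ the classes are distinguished by their composition factors on the
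adjoint module, as are the two factors of $A_1A_1<E_7$. So $\bM$ may be taken
$F$-stable. If $\bM$ is connected then its factors have type $A_1$, $B_2$, $C_3$,
$G_2$ or $F_4$ and are $F$-stable, and the claim is clear. Three cases remain.
For $A_1G_2^2.2<E_8$, modify $F$ so that it fixes both factors $G_2$. For
$A_1\times S_5<E_8$, modify $F$ so that it centralizes the complete group $S_5$.
For $(2^2\times D_4).S_3<E_7$, modify $F$ so that it centralizes $M_1\cong S_4$.
It then commutes with all graph automorphisms of $D_4$, so fixes the pinning. It
acts on $\tilde M_1$ through a homomorphism $S_4\to Z(\bH)$, so fixes the
preimage of $2^2$ pointwise. Finally $R\le2^2\times D_4$: otherwise $N$ would
centralize an involution of $2^2$ and lie in a subgroup of maximal rank.
\end{proof}

\subsection{Levi subgroups}
Let $\bG$ be connected reductive, with character lattice $\Lambda$, roots $\Phi$
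and Weyl group $W$. Put $m=u-1$, and assume that $m$ annihilates
$H^1(W',\Lambda)$ for all $W'\le W$. Let $\bL$ be the standard Levi subgroup of a
set $I$ of simple roots, $\bH$ the simply connected cover of $[\bL,\bL]$, and
$W^I=\{w\in W: wI=I\}$. The Tits lifts $\dot w\in\bG^F$, $w\in W^I$, represent
the cosets of $\bL$ in $N_\bG(\bL)$ and act on $\bH$ through $\Delta$
\cite[9.3.5]{Spr}.

\begin{Lem}\label{l:tits}
Every homomorphism $w:\pi_g\to W^I$ lifts to a homomorphism $\nu:\pi_g\to\bG^F$
with $\nu(\gamma)\in Z(\bL)\dot w(\gamma)$.
\end{Lem}

\begin{proof}
We use the integral form of the Tits cocycle, as in \cite{DW05}. Let $M$ be the
group of $W_I$-invariants in $\Z[(\Phi\setminus\Phi_I)/\pm]$, a permutation
module for $W^I$. The rule $\pm\beta\mapsto\beta^\vee(-1)$ maps $M$ to
$Z(\bL)^F$. For $w\in W^I$ let $n(w)\in M$ be the sum of the $\beta>0$ with
$w^{-1}\beta<0$. By \cite[Lemma 2.1.A]{LSh}, the factor set of the $\dot w$ is
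the image of the $M$-valued cocycle $\frac12(n(w)+wn(w')-n(ww'))$. Its class is
killed by $2$. But $H^2(\pi_g,M)$ is torsion-free by Shapiro's lemma, since
finite covers of an orientable surface are orientable. So the class vanishes on
$\pi_g$.
\end{proof}

\begin{Lem}\label{l:alcove}
Let $w_1,\dots,w_n\in W^I$ generate a $p$-group. Define
$\partial:Z(\bL)^n\to Z(\bL)$ by $\partial(z)=\prod_jz_j\,w_j^{-1}(z_j^{-1})$. If
$\partial(z)$ is the image of an element $z_0\in Z(\bH)$ with $z_0^p=1$, then
$z^m\in(\ker\partial)^\circ$.
\end{Lem}

\begin{proof}
Put $\bar\Lambda=\Lambda/\Z I$, and let $c=(c_j)\in\bar\Lambda^n$ be a character
trivial on $(\ker\partial)^\circ$. We must show that $c(z^m)=1$. There is
$\xi\in\bar\Lambda\otimes\Q$ with $c_j=\xi-w_j\xi$ in $\bar\Lambda\otimes\Q$. Let
$K$ be the set of $v\in\Lambda\otimes\mathbb R$ above $\xi$ with
$0\le\langle v,\beta^\vee\rangle\le1$ for all $\beta\in\Phi_I^+$. It is the
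product of alcoves $K_i$, one for each simple factor $\bH_i$. Since
$\Z I\rtimes W_I$ is transitive on alcoves, each $(c_j,w_j)$ lifts to an element
of $\Lambda\rtimes W_IW^I$ preserving $K$. These lifts generate a finite group
$J$.

The special vertices of $K_i$ are $0$ and the minuscule weights of $\bH_i$. They
represent the elements of $\Omega_i$, the weight lattice of $\bH_i$ modulo its
root lattice. For each $J$-orbit of factors choose one $J$-orbit of special
vertices. This gives sets $S_i\subseteq\Omega_i$, each a single orbit of the
stabilizer $J_i$ of $K_i$. Let $y_1\in K$ have as its $i$-th coordinate the
barycentre of $S_i$.

The group generated by $J$ and the reflections in the walls through $y_1$ fixes
$y_1$, so it is the graph of a cocycle on a subgroup of $W$. By the assumption on
$m$ it fixes a point $\eta/m$ with $\eta\in\Lambda$. Hence
$mc_j=\eta-w_j\eta$ in $\bar\Lambda$, and
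\[
c(z^m)=\eta(\partial(z))=\eta(z_0).
\]
The $i$-th coordinate of $\eta/m$ lies in the affine span of $S_i$ and is fixed
by $J_i$, so it is the barycentre. Thus $\eta$ restricts on $\bH_i$ to
$\eta_i=(m/|S_i|)\sum_{s\in S_i}s$, and $|S_i|$ divides $m$.

It remains to see that the class of $\eta_i$ lies in $p\Omega_i$. This is clear
unless $p$ divides $|\Omega_i|$ but not $m/|S_i|$, in which case $p^{l_0}$
divides $|S_i|$. The group $J_i$ acts on $\Omega_i$ by affine maps whose linear
parts come from a $p$-group of diagram automorphisms. Let $\Omega'$ be its group
of translations. Then $S_i$ is one coset of $\Omega'$, or $p=2$ and it is the
union of two. In the first case
$\sum S_i=|\Omega'|s+\sum\Omega'$, and $\sum\Omega'\in p\Omega'$ because $p$ is
odd or $4$ divides $|\Omega'|$. In the second, $|\Omega'|$ is even and
$\sum S_i=|\Omega'|(s+s')+2\sum\Omega'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tame}]
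Suppose first that $\X$ is of Lie type. Then $B\X\simeq B\bG^\wedge_p$ for a
connected reductive group $\bG$, viewed as a discrete group, and $\psi^u$ is
induced by $F$ \cite{FM}. The fusion system of $\X$ is that of $\bG$
\cite[Section 8]{BLO07}, and $P$ is stubborn in $\bG$. The assumption on $m$
holds by the choice of $u$. We may take $\bL=C_\bG(P^\circ)$ to be standard. By
\eqref{e:R}, $Z(\bL)_p\le P$, so $P^\circ=(Z(\bL)_p)^\circ$. By Lemmas
\ref{l:inherit} and \ref{l:rational} we may assume that the image of $P$ in
$\Aut(\bH)$ is that of a group $R_0$ as in Lemma \ref{l:rational}. Then $PZ(\bL)$
is generated by $Z(\bL)$ and elements of $\bG^F$. So $F$ induces an automorphism
$\theta$ of $P\cong PZ(\bL)/Z(\bL)_{p'}$. By Schur--Zassenhaus, $\theta$ agrees
with $F|_P$ up to conjugation in $\bG$. We show that $\theta$ is tame, working
modulo $Z(\bL)_{p'}$.

Let $\rho:\pi_g\to P$, and lift the induced map $w:\pi_g\to W^I$ to $\nu$ as in
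Lemma \ref{l:tits}. Write $\rho(\gamma_j)=z_jv_j\nu(\gamma_j)$, where
$z_j\in Z(\bL)_p$ and $(v_j,w(\gamma_j)|_I)\in R_0$. The relator of $\pi_g$,
evaluated on these elements of $R_0$, acts trivially on $\bH$. So it is an
element $z_0\in R_0\cap Z(\bH)$, and $z_0^p=1$. The relation for $\rho$ reads
$\partial(z)z_0=1$, where $\partial$ is given by the Fox derivatives of the
relator and has kernel $Z^1(\pi_g,Z(\bL))$. Each Fox derivative is a difference
of two group elements. So, up to automorphisms of the $2g$ coordinates,
$\partial$ has the form in Lemma \ref{l:alcove}. Therefore
$z^m\in Z^1(\pi_g,P^\circ)^\circ$. As
$\theta(\rho(\gamma_j))=z_j^m\rho(\gamma_j)$, $\theta$ is tame.

In general we use induction on $\dim\X$. Centric radical subgroups of a product
are products of centric radical subgroups, so we may assume that $\X$ is simple
and exotic, hence centreless. Put $E=\Omega_1(Z(P))$ and $C=C_\X(E)$. Then $P$ is
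centric radical in $C$, because $C_{O_P}(E)\trianglelefteq O_P$. If $E\le T$ and
$C$ is connected, then $h(C)\le h(\X)$ and $\psi^u$ restricts to $\psi^u$ on $C$,
so induction applies. This is always the case for odd $p$, where
$H^*(B\X;\mathbb F_p)$ is polynomial on even generators \cite[Section 7]{AGMV}.

For $p=2$ we have $\X=\DI(4)$. By \cite{DW93}, any two monomorphisms $E\to\X$ are
conjugate, and the previous case applies if $|E|\le4$. Otherwise $P=C$ is $C_2^4$
or $T\rtimes\langle-1\rangle$. In the first case take $\theta=1$. In the second,
the involutions outside $T$ are $T$-conjugate, so $\psi^u$ is represented by an
automorphism $\theta$ of degree $u$ fixing the complement. Then
$\theta\rho=c^m\rho$ for some $c\in Z^1(\pi_g,P^\circ)$. The component group of
$Z^1(\pi_g,P^\circ)$ is the torsion subgroup of
$H^2(\pi_g,\pi_1T)\cong(\pi_1T)_{\pi_g}$, which is killed by $2$. So $\theta$ is
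tame.
\end{proof}

\section{Characters of fixed point subgroups}\label{s:chars}

Let $A=\langle a_1\rangle\times\langle a_2\rangle$ be a product of two cyclic
$p'$-groups, each of order divisible by $|O_P|_{p'}$ for the finitely many groups
$O_P$ under consideration. If $A$ acts on a finite group $O$, write $\mu_A$ for
the M\"obius function of the poset of invariant $p$-subgroups, and put
\[
\St_A(O)=\sum_\sigma(-1)^{|\sigma|}=\sum_D\mu_A(1,D).
\]
Here $\sigma$ runs over the invariant chains of $p$-subgroups starting at $1$,
and $D$ over the invariant $p$-subgroups. As usual $\St_A(O)=0$ if
$O_p(O)\neq1$. If $A$ acts on a finite $p$-group $Q$, possibly only by outer
automorphisms, put
\[
\kappa(Q;t)=\sum_{\chi\in\Irr(Q)^A}t^{d(\chi)} .
\]
For a homomorphism $\phi:A\to O_P$, let $\epsilon(\phi)$ be the complex root of
unity lifting $\alpha_P(\phi a_1,\phi a_2)/\alpha_P(\phi a_2,\phi a_1)$. The next
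lemma adapts a cancellation argument of Robinson \cite{Rob}, also used in
\cite{KLLS}.

\begin{Lem}\label{l:awc}
For a centric subgroup $P$ of a saturated fusion system $\F$ on a finite
$p$-group,
\[
\sum_d\w_P(\F,\alpha,d)t^d=\frac1{|O_P|}\sum_{\phi:A\to O_P}\St_A(O_P)\,\epsilon(\phi)\,\kappa(P;t),
\]
where $A$ acts through $\phi$.
\end{Lem}

\begin{proof}
We may use all chains instead of normal ones \cite[Proposition 3.3]{KR}. For a
$p$-subgroup $D\ne1$ of $O_P$, the $D$-invariant chains have a sign-reversing
involution commuting with $N_{O_P}(D)$: take the last term $D_i$ not containing
$D$, and insert or delete $D_iD$.

Write $I=I(\sigma,\chi)$. Alperin's Weight Conjecture for a central
$p'$-extension of $I$ says that the number of simple $k_\alpha I$-modules is
$\ell(k_\alpha I)=\sum_{D/I}z(k_\alpha(N_I(D)/D))$, summed over classes of
$p$-subgroups. The terms with $D\ne1$ cancel in the alternating sum over
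$\sigma$. So $z$ may be replaced by $\ell$ in $\w_P$. Counting $\alpha$-regular
$p$-regular classes,
\[
\ell(k_\alpha I)=\frac1{|I|}\sum_{(b_1,b_2)}\frac{\alpha_P(b_1,b_2)}{\alpha_P(b_2,b_1)},
\]
where $(b_1,b_2)$ runs over the commuting pairs in $I$ with $b_1$ $p$-regular,
and the values are lifted to $\mathbb C$. Now sum over $\sigma$ first. The pairs
in which $b_2$ has non-trivial $p$-part cancel, and the rest give the formula.
\end{proof}

Let $A$ act on a discrete $p$-toral group $P$, and let $\beta\in\Aut(P)$ commute
with $A$. Suppose that every element of the coset $P\beta$ has finite centralizer
in $P$. Each $A$-invariant $P$-class in $P\beta$ contains an $A$-fixed element
$y\beta$, by coprime action. Let $\kappa(P,\beta;t)$ be the sum of
$\kappa(C_P(y\beta);t)$ over these classes. They correspond to the invariant
components of $(BP)^{h\beta}$.

\begin{Prop}\label{p:poly}
Let $\varphi\in\Aut(P)$ commute with $A$ and have finite order in $\Out(P)$. Let
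$l_1\ge l_0$. For each $l\ge l_1$ let $\theta_l$ be a tame automorphism commuting
with $A$, whose degree $u_l$ satisfies $v_p(u_l-1)=l$. Then there are
$c_{ij}\in\Q[t]$, $0\le j\le i\le\operatorname{rk}P$, with
\[
\kappa(P,\varphi\theta_l;t)=\sum_{i,j}c_{ij}(t)\,t^{il}p^{jl}\qquad(l\ge l_1).
\]
\end{Prop}

\begin{proof}
Let $V$ be the rational Tate module of $P^\circ$. If $w$ has finite order on a
$\Q_p$-space $U$, then
\begin{equation}\label{e:det}
v_p\det(u_lw-1)=l\dim U^w+c
\end{equation}
with $c\ge0$ independent of $l$. This is because
$v_p(\xi-1)\le1/(p-1)<l$ for roots of unity $\xi\ne1$. So, with
$\beta=\varphi\theta_l$, the centralizers $C_P(y\beta)$ are finite, and $P^\circ$
is transitive on each coset $P^\circ y\beta$.

Map $\pi_g$ to $A$ by $\gamma_1\mapsto a_1$, $\gamma_2\mapsto a_2$, and
$\gamma_j\mapsto1$ otherwise. Let $\cR(P)$ be the set of lifts to $P\rtimes A$.
For finite $Q$ we have the following form of the Frobenius--Mednykh formula:
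\[
|\cR(Q)|=|Q|\,\kappa(Q;p^{2g-2}).
\]
Indeed the central element $\sum_{y,y'\in Q}[ya_1,y'a_2]$ of $\mathbb CQ$ acts as
zero on $\chi$ unless $\chi$ is $A$-invariant. In that case $\chi$ extends to
$Q\rtimes A$, and the element acts as $(|Q|/\chi(1))^2$ by Schur's relations.
Each further handle contributes the same scalar.

Count the $P$-orbits of pairs $(y\beta,\rho)$, with $\rho\in\cR(P)$ fixed by
$y\beta$, weighting each by the inverse order of its stabilizer. This gives
\begin{equation}\label{e:count}
\kappa(P,\beta;p^{2g-2})=\frac1{|P/P^\circ|}\sum_{y\in P/P^\circ}
\frac{|\cR(P)^{y\beta}|}{|C_{P^\circ}(y\beta)|}.
\end{equation}

The set $\cR(P)$ is a finite union of components, and $\theta_l$ preserves each
of them. To see this, note that the component of $\theta_l\rho$ differs from that
of $\rho$ by an element of the component group of $Z^1(\pi_g,P^\circ)$. This
element vanishes on $\ker(\pi_g\to A)$, a surface group, by tameness. Since the
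index is prime to $p$, it vanishes by transfer.

So the components preserved by $y\beta$ are those preserved by $y\varphi$, and
they do not depend on $l$. On such a component $y\beta$ acts affinely, with
linear part $u_lw$, where $w=y\varphi|_V$. The exact sequence
\[
0\to Z^1(\pi_g,V)\to V^{2g}\to V\to V_{\pi_g}\to0
\]
shows that its number of fixed points, divided by $|C_{P^\circ}(y\beta)|$, is the
$p$-part of
\[
\det(u_lw-1\mid V)^{2g-2}\,\det(u_lw-1\mid V_{\pi_g}).
\]
By \eqref{e:det} this is a constant multiple of $(t^ip^j)^l$ at $t=p^{2g-2}$,
where $i=\dim V^w$ and $j=\dim(V_{\pi_g})^w\le i$.

Thus the polynomials $\kappa_l(t)=\kappa(P,\varphi\theta_l;t)$ satisfy the linear
recurrence in $l$ with simple characteristic roots $t^ip^j$ at infinitely many
values of $t$, and hence identically. This gives the formula with
$c_{ij}\in\Q(t)$.

Finally, $C_P(y\beta)$ has the abelian normal subgroup $C_{P^\circ}(y\beta)$ of
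bounded index. By It\^o's theorem and \eqref{e:det},
$\kappa_l=\sum_it^{il}\kappa_{l,i}$ with polynomials $\kappa_{l,i}$ of bounded
degree. Clearing denominators and separating degrees gives
$\kappa_{l,i}=\sum_jc_{ij}p^{jl}$ for large $l$. By Vandermonde inversion each
$c_{ij}$ is a polynomial.
\end{proof}

\section{Weights and homotopy fixed points}\label{s:fix}

In this section classifying spaces are $p$-completed, and group actions are
homotopy coherent. Call a space \emph{$p$-local finite} if it is the classifying
space of a saturated fusion system on a finite $p$-group. Let $\cB$ be such a
space, or the classifying space of a $p$-compact group, not necessarily
connected. We use the standard descriptions of maps into $\cB$ from
\cite{BLO03,BCGLO05,BLO07,DW94}.

A \emph{subgroup} of $\cB$ is a monomorphism $f:BP\to\cB$ with $P$ discrete
$p$-toral. Its centralizer is given by $BC(P)=\Map(BP,\cB)_f$, and $P$ is
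quasicentric if $C(P)$ is $p$-toral. The self-equivalences of $BP$ over $\cB$
form an extension $W(P)$ of $O_P$ by $C(P)/Z(P)$. So $P$ is centric radical
exactly when $W(P)$ is a finite group with $O_p(W(P))=1$. The centric subgroups
form an ordinary groupoid $\cC(\cB)$, with finitely many classes of radical
objects.

Now let $A$ act on $\cB$. An \emph{$A$-subgroup} is a subgroup for which $BP$ has
an $A$-action and $f$ is equivariant. Then $A$ acts on $W(P)$. A function
$\epsilon$ on quasicentric $A$-subgroups is \emph{locally constant} if
$\epsilon(P)=\epsilon(R)$ whenever there is an $A$-map $BP\to BR$ over $\cB$. For
the trivial action on $\cB$, a compatible family gives such a function as in
Section \ref{s:chars}. Integration over a groupoid means summing over isomorphism
classes and dividing by the orders of automorphism groups. For $p$-local finite
$\cB$ define the formal sum of $A$-subgroups
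\[
\Theta(\cB)=\int_{P\in\cC(\cB)^{hA}}\St_A(O_P)\,\epsilon(P)\,[P].
\]
This is an equivariant form of the weighting of the centric orbit category
studied by Jacobsen and M{\o}ller \cite{JM}.

\begin{Lem}\label{l:marks}
$\Theta(\cB)$ is the unique linear combination $\sum c_P[P]$ of quasicentric
$A$-subgroups with $\sum_Pc_P|\Mor(Q,P)^A|=\epsilon(Q)$ for all quasicentric
$A$-subgroups $Q$. Here $\Mor(Q,P)$ is the set of maps $BQ\to BP$ over $\cB$.
\end{Lem}

\begin{proof}
Uniqueness follows from triangularity. The quasicentric subgroups form the orbit
category of the quasicentric linking system. So the objects under $Q$ form a
poset. In it, the elements below $R$ are the subgroups between $Q$ and $R$, and
the $R\ge P$ with $P\trianglelefteq R$ correspond to the $p$-subgroups of $W(P)$.
Let $\mathcal P$ be the subposet of $A$-fixed elements. Its M\"obius function
$\mu(P,R)$ vanishes unless $P$ is an intersection of maximal invariant subgroups
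of $R$, and hence unless $P\trianglelefteq R$. So
$\sum_R\mu(P,R)=\St_A(W(P))$, which is zero for non-centric $P$. The sum in the
statement, for $\Theta(\cB)$, is therefore
\[
\epsilon(Q)\sum_{P\in\mathcal P}\St_A(W(P))
=\epsilon(Q)\sum_{R\in\mathcal P}\sum_{P\le R}\mu(P,R)=\epsilon(Q).\qedhere
\]
\end{proof}

\begin{Lem}\label{l:pull}
Let $\cB\to\bar\cB$ be an $A$-map of connected spaces, with $\cB$ $p$-local
finite and $\pi_1\bar\cB$ a finite $p$-group. Suppose that each component of the
homotopy fibre is an abelian subgroup $BZ_0\to\cB$. Then $\bar\cB$ is $p$-local
finite, and each quasicentric subgroup $Q$ of $\cB$ has quasicentric image
$\bar Q$. If $\epsilon(Q)=\epsilon(\bar Q)$ for all $Q$, then $\Theta(\cB)$ is
obtained from $\Theta(\bar\cB)$ by replacing each $[P]$ with the sum of the
invariant components of $BP\times_{\bar\cB}\cB$.
\end{Lem}

\begin{proof}
Ignoring $A$, the map is a composite of principal $BC_p$-fibrations followed by
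regular coverings of degree $p$. The former are quotients by central subgroups
\cite[Section 6]{BCGLO07}. For the latter, the base is $p$-local finite
\cite[Theorem A]{BLO14}, and the covering corresponds to a normal subsystem of
index $p$ \cite[Section 4]{BCGLO07}.

A centric radical subgroup meets a normal subsystem in a centric radical subgroup
\cite[Lemma 1.20]{AOV}, and preimages of centric subgroups in central extensions
are centric. So the pullback of $\Theta(\bar\cB)$ involves only centric
subgroups. If $Q$ is quasicentric, then the fibre of
$\Map(BQ,\cB)_f\to\Map(B\bar Q,\bar\cB)$ is aspherical, with fundamental group
embedded in $C(Q)$. Hence $\bar Q$ is quasicentric. The lifts of $BQ$ to
$BP\times_{\bar\cB}\cB$ are the elements of $\Mor(\bar Q,P)$. Now apply Lemma
\ref{l:marks}.
\end{proof}

Let $\Y$ be a $p$-compact group. A self-equivalence $F$ of $B\Y$ is
\emph{unipotent} if it has $p$-power order on the finitely generated ring
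$H^*(B\Y;\mathbb F_p)$. By induction on the Postnikov tower, this means that a
based representative of $F$ generates a pro-$p$ group of automorphisms of each
homotopy group. For example $\psi^q$ is unipotent if $q\equiv1\pmod p$, since the
finite quotients of $1+p\Z_p$ are $p$-groups.

By Lannes' theorem, unipotence passes to invariant components of
$\Map(BC_p,B\Y)$, and $F$ permutes the components with $p$-power order. Applying
this along a composition series, it passes to invariant components of
$\Map(BQ,B\Y)$ for any finite $p$-group $Q$. It also passes to $Z(\Y)$ and to the
centre of the identity component $\Y^\circ$, since it can be tested there on
elements of order $p$, and hence to the quotients by these.

\begin{Lem}\label{l:unip}
Let $F$ be unipotent and let $\cB$ be a component of $(B\Y)^{hF}$.
\begin{itemize}
\item[(1)] If $\Y\ne1$ then $\cB$ is not contractible.
\item[(2)] If $\cB$ is $p$-local finite, its quasicentric subgroups are
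quasicentric in $B\Y$.
\end{itemize}
\end{Lem}

\begin{proof}
(1) Let $S$ be a maximal discrete $p$-toral subgroup. Fusion partitions the
non-trivial elements of $\Omega_1(Z(S))$, whose number is prime to $p$. The map
$F$ permutes the parts with $p$-power order and preserves their sizes, so it
fixes the class of some such element $z$. As $S\le C_\Y(z)$, the fibre of
$BC_\Y(z)\to B\Y$ is connected. So $(BC_\Y(z))^{hF}$ has a point above $\cB$,
that is, there is an essential map $BC_p\to\cB$.

(2) The map $\cB\to B\Y$ preserves monomorphisms, since its fibre is $\Y$.
Replacing $\Y$ by the centralizer of the subgroup, we must show that $\Y$ is
$p$-toral when $\cB$ is aspherical. Choose the base point in $\cB$, and let
$B\tilde\Y$ be the $2$-connected cover of $B\Y$. Then $(B\tilde\Y)^{hF}$ is
simply connected, and its map to $\cB$ has aspherical fibres. So it is
contractible. By (1), $\tilde\Y=1$, so $\Y^\circ$ is a torus.
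\end{proof}

Let $A\times\Z$ act on $B\Y$, the generator $F$ of $\Z$ being unipotent. Let
$\cC_F\subseteq\cC(B\Y)^{hF}$ be the groupoid of $F$-equivariant centric
subgroups $P$ for which $F$ is unipotent on $BP$. The automorphism group of such
a $P$ is $O_P^F$. As $F$ has $p$-power order on $O_P$, we have $\St_A(O_P^F)=0$
unless $P$ is radical.

Let $\cB$ be an $A$-invariant, $p$-local finite component of $(B\Y)^{hF}$. The
components of $(BP)^{hF}$ above $\cB$ are finite subgroups of $\cB$, because
$\cB$ contains no circle. Write $[(BP)^{hF}]_\cB$ for the sum of the
$A$-invariant ones. A locally constant function $\epsilon$ for $B\Y$ restricts to
$\cB$ by Lemma \ref{l:unip}.

\begin{Thm}\label{t:fix}
In this situation,
\[
\Theta(\cB)=\int_{P\in\cC_F^{hA}}\St_A(O_P^F)\,\epsilon(P)\,[(BP)^{hF}]_\cB .
\]
\end{Thm}

\begin{proof}
We argue by induction in the manner of Dwyer and Wilkerson \cite{DW95}: first on
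$\dim\Y$, then on $|\pi_0\Y|$, treating groups with $Z(\Y^\circ)=1$ before the
others. The case $\Y=1$ is trivial. Put $Z=Z(\Y^\circ)$ if this is non-trivial,
and $Z=Z(\Y)$ otherwise.

\emph{Case 1: $Z\ne1$.} The quotient $\bar\Y=\Y/Z$ inherits the action and comes
earlier in the induction. Define $\epsilon$ on its subgroups by taking preimages.
Centric radical subgroups of $\Y$ contain $Z$, and $W(P)\simeq W(P/Z)$ whenever
$Z\le P$. So taking preimages is an equivariant equivalence between the groupoids
of centric radical subgroups, and it preserves unipotence. Let $\bar\cB$ be the
component of $(B\bar\Y)^{hF}$ below $\cB$. Homotopy fixed points commute with
pullbacks, so the right side for $\cB$ is the pullback of that for $\bar\cB$.

The fibre of $\cB\to\bar\cB$ is a union of components of the homotopy fixed
points of a self-equivalence of $BZ$. As $\cB$ contains no circle, it is a finite
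union of finite abelian subgroups of $\cB$. So the pro-$p$ group $\pi_1\bar\cB$
is finite. Lemma \ref{l:pull} and induction give the result.

\emph{Case 2: $Z=1$.} If a finite group $O\rtimes A$ acts on an elementary
abelian $p$-group $V\ne1$, then, summing over $A$-invariant subgroups,
\begin{equation}\label{e:cancel}
\sum_{E\le V}\mu_A(1,E)\St_A(C_O(E))
=\sum_D\mu_A(1,D)\sum_{E\le C_V(D)}\mu_A(1,E)=0,
\end{equation}
because $C_V(D)\ne1$ for every $p$-subgroup $D\le O$.

For an $\mathbb F_pA$-module $E$, let $\cB_E\subseteq\Map(BE,\cB)$ be the space
of monomorphisms. Its components are $p$-local finite. On its subgroups put
$\epsilon(P)=\epsilon(PE)$. A centric subgroup of $\cB_E$ is the same as a
centric subgroup $P$ of $\cB$ with an embedding $E\to Z(P)$, and its automorphism
group is $C_{O_P}(E)$. So \eqref{e:cancel}, with $O=O_P$ and
$V=\Omega_1(Z(P))$, gives
\[
\Theta(\cB)=-\sum_{E\ne1}\frac{\mu_A(1,E)}{|\Aut_A(E)|}\,\Theta(\cB_E).
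\]
Here $E$ runs over isomorphism classes, and $\Theta(\cB_E)$ is summed over
invariant components and mapped to $\cB$ by evaluation. Note that $V\neq1$ by
Lemma \ref{l:unip}(1).

The right side of the theorem satisfies the same recursion, by \eqref{e:cancel}
with $O=O_P^F$ and $V=\Omega_1(Z(P))^F$. This $V$ is non-trivial by unipotence.
Each component of $\cB_E$ is a component of some $(BC_\Y(E))^{hF}$, and $C_\Y(E)$
is a proper subgroup of $\Y$. By induction the two recursions agree term by term.
\end{proof}

\section{Resolution of the conjecture}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Replacing $\X$ by $\X_\zeta$, we may assume that $\zeta=1$ or $p=2$. For each
$l\ge\max(l_0,h(\X))$ choose $u$ as in Section \ref{s:cr}. We may replace $q$ by
$\zeta u$, which generates the same closed subgroup. Then $F=\psi^{\zeta u}$ is
unipotent. Let $A$ act trivially on $B\X$. By Lemma \ref{l:awc},
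$\sum_d\m(\F(q),\alpha,d)t^d$ is obtained by applying $\kappa$ to
$\Theta(B\X(q))$. We evaluate this using Theorem \ref{t:fix}.

Let $f:BP\to B\X$ be centric radical, and let $\theta$ be as in Proposition
\ref{p:tame}. Then $\theta$ normalizes the group of fusion automorphisms of $P$,
and its commutators with them act trivially on $P^\circ$ and on $P/P^\circ$. The
fusion automorphisms with this property map to a normal $p$-subgroup of $O_P$,
which is trivial. So $\theta$ centralizes $O_P$.

Let $\Sigma_P$ be the finite set of unipotent $\varphi\in\Out(P)$ with
$\psi^\zeta\circ f\simeq f\circ B\varphi$. It does not depend on $l$, and
$\varphi^2\in O_P$ for $\varphi\in\Sigma_P$. The ways of making $P$ an object of
$\cC_F$ are the classes $\varphi\theta$ with $\varphi\in\Sigma_P$, and for these
$O_P^F=C_{O_P}(\varphi)$.

An $A$-structure on this object is a homomorphism $\phi:A\to C_{O_P}(\varphi)$.
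By coprime action, $\phi$ lifts to $\Aut(P)$, and $\varphi$ has a representative
commuting with $A$. The tame representatives of the class of $\theta$ form an
$A$-stable torsor under a locally finite $p$-group, namely the tame inner
automorphisms. The same holds for those of degree $u$, so one of them commutes
with $A$. The resulting action of $A\times\Z$ on $BP$ is determined by the outer
action, since $H^2(A\times\Z,Z(P))=0$. Therefore
\begin{equation}\label{e:formula}
\sum_d\m(\F(q),\alpha,d)t^d=\sum_P\frac1{|O_P|}\sum_{\varphi\in\Sigma_P}\,
\sum_{\phi:A\to C_{O_P}(\varphi)}\St_A(C_{O_P}(\varphi))\,\epsilon(\phi)\,
\kappa(P,\varphi\theta;t),
\end{equation}
where $P$ runs over the classes of centric radical subgroups of $\X$.

Only $\theta$ depends on $l$. By Proposition \ref{p:poly} the right side is
$\sum_{j\le i}C_{ij}(t)t^{il}x^j$ for certain polynomials $C_{ij}$. The $t^ip^j$
are distinct and the left side lies in $\Z[t]$. So, by Vandermonde inversion, the
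$C_{ij}$ have rational coefficients and are determined by the values at all large
$l$. Let $f_{a,b}(x)$ be the coefficient of $t^b$ in $\sum_jC_{aj}(t)x^j$.
\end{proof}

When $\zeta=1$, $\Sigma_P$ is the set of $p$-elements of $O_P$, and only
$\varphi=1$ contributes to \eqref{e:formula}.

\begin{example}
Let $\X=\SU(2)$, $p=2$, $\zeta=1$ and $\alpha=0$. The centric radical subgroups
are $Q_{2^\infty}$ and $Q_8$. The first has $O_P=1$ and fixed point groups
$Q_{2x}$ and $C_4$, so it contributes $4t^{l+1}+(x/2-1)t^l+4t^2$. The second has
$O_P=S_3$, and its fixed point groups are two copies of $Q_8$ and three of $C_4$.
The trivial $\phi$ has $\St_A=-2$ and the eight others have $\St_A=1$. So it
contributes
\[
\tfrac16\bigl(-2(8t^3+14t^2)+8(2t^3+2t^2)\bigr)=-2t^2 .
\]
The total is $4t^{l+1}+(x/2-1)t^l+2t^2$ for all $l\ge2$, in agreement with the
principal $2$-block of $\SL_2(q)$. By contrast, $\F(q)$ has one class of centric
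radical subgroups for $l=2$ and three for $l>2$.
\end{example}

\begin{Lem}\label{l:h}
Let $\X$ be simple and simply connected. If $\X=\SU(n)$ then $h(\X)\le v_p(n)$.
Otherwise $h(\X)\le l_0$.
\end{Lem}

\begin{proof}
It suffices to consider $p$-subgroups $W'\le W$. In the Lie case let $\Lambda$ be
the weight lattice and $\Omega$ the stabilizer of the fundamental alcove in
$\Lambda\rtimes W$. A cocycle gives a finite $p$-subgroup $J\le\Lambda\rtimes W$,
and its class is killed by $e$ if $J$ fixes a point of $\frac1e\Lambda$. After
conjugation $J$ fixes a point of the closed alcove. It acts on the face carrying
this point through a $p$-subgroup of $\Omega$, so it fixes the barycentre of an
orbit $S$ of vertices. If these vertices have mark $c$ in the affine diagram, we
may take $e=c|S|$. In type $A_{n-1}$, $c=1$ and $|S|$ divides $n$. In the other
types, inspection of the affine diagrams gives $c|S|\le6$. So the $p$-part of $e$
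divides $p^{l_0}$.

For an exotic group at an odd prime, either $|W|_p\le p$, or $W$ is imprimitive
and its Sylow $p$-subgroup permutes a basis of the lattice (see
\cite[Section 2.1]{KMS}). So $h(\X)\le1$. Finally $\DI(4)$ contains $\Spin(7)$
with the same maximal torus and with Weyl group of odd index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
The group $\X$ is a product of simple factors, and $h$ of a product is the
maximum over the factors. So for $\zeta=1$ the first assertion follows from
Theorem \ref{t:main} and Lemma \ref{l:h}.

Let $p$ be odd and $\zeta\ne1$. By \cite[Theorem B]{BM}, $\X_\zeta$ is simply
connected, and the degrees of its Weyl group are divisible by the order of
$\zeta$. For $n\ge3$ the degrees of $\SU(n)$ include $2$ and $3$, so this group
is not a factor. Hence $h(\X_\zeta)\le1$.

Let $p=2$ and $\zeta=-1$. Form $\X'$ by replacing each of the, say, $s$ factors
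$\SU(n)$ with
\[
G_n=\{(y,z)\in\mathrm U(n)\times S^1:\det y=z^2\}.
\]
This group is connected, and its character lattice contains a permutation lattice
with index $2$. So $h(\X')\le2$. As $\X$ and $\X'$ have the same quotient by
their centres, $\alpha$ determines a compatible family for $\X'$. Since
$q\equiv3\pmod4$, the map $(y,z)\mapsto z$ gives a fibration
$B\SU(n)(q)\to BG_n(q)\to BC_2$, which is split by the central element $(1,-1)$.
So $B\X'(q)\simeq B\X(q)\times BC_2^s$, and the generating function
\eqref{e:formula} for $\X'$ is $(2t)^s$ times that for $\X$. Theorem \ref{t:main}
for $\X'$ now gives a formula for $\X$ valid for all $l\ge2$. It agrees with
\eqref{e:main} for large $l$, so it is \eqref{e:main}.

Finally assume \eqref{e:bad} and $\alpha=0$. Given Alperin's Weight Conjecture,
$\m(\F,0)$ is the sum of the numbers of weights of the centralizers $C_\F(y)$,
over the classes of elements $y$ \cite[Corollary 1.3]{KLLS}. So it is positive
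and multiplicative in direct products. For the fusion system of a finite group it
is the number $\mathbf k(B_0)$ of characters in the principal block. It therefore
suffices to prove the strict inequality for $\X=\SU(n)$ with $v_p(n)>l$.

The principal block of $\GL_n(q)$ is the union of the Lusztig series of
$p$-elements \cite{FS,Bro}. Its characters are labelled by the partition-valued
functions on $\Z/p^\infty$ of total size $n$ that are invariant under
multiplication by $q$. There are $x$ fixed points and $x(1-1/p)$ orbits of each
size $p^j>1$. So the number of characters is a polynomial $k_n(x)$, given by
\[
\sum_nk_n(x)z^n=\mathrm P(z)^x\prod_{j\ge1}\mathrm P(z^{p^j})^{x(1-1/p)},
\qquad \mathrm P(z)=\prod_{i\ge1}(1-z^i)^{-1}.
\]
The linear characters of $\GL_n(q)$ preserving the block form a cyclic group of
order $x$, which acts on labels by translation. For $i\le\min(l,v_p(n))$ its
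subgroup of order $p^i$ fixes $k_{n/p^i}(x)$ characters, and larger subgroups fix
none. An orbit with stabilizer of order $e$ has length $x/e$ and covers $e$
characters of $\SL_n(q)$. Summing $e^2/x$ over the characters gives
\[
\mathbf k(B_0(\SL_n(q)))=\frac1x\Bigl(k_n(x)+
\sum_{i=1}^{\min(l,v_p(n))}(p^{2i}-p^{2i-2})\,k_{n/p^i}(x)\Bigr).
\]
Taking $l$ large shows that $\sum_{a,b}f_{a,b}(x)$ is the same expression with
upper limit $v_p(n)$. For $l<v_p(n)$ the missing terms are positive.
\end{proof}

For instance, the polynomial exceeds the true value by $48$ for $\SL_8(5)$ at
$p=2$, and by $72$ for $\SL_9(4)$ at $p=3$.

\end{document}
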